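\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{de}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Mahler's method for nonlinear equations in positive characteristic: algebraic independence without a degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize\textbf{Abstract}: Fernandes extended to function fields of characteristic $p$ both Ku.~Nishioka's theorem on linear $d$-Mahler systems and Mahler's theorem on nonlinear equations of degree $m<d$. We go beyond the range $m<d$. We prove Nishioka's equality of transcendence degrees for separable monomial systems of any size and any degree. When $d$ is a power of $p$, we prove it jointly with an arbitrary linear system. We also determine the degrees $m<d^2$ for which Mahler's theorem holds: it fails exactly when $d$ is a power of $p$ dividing $m$. Finally, we show that Nishioka's equality is false for general algebraic Mahler systems over number fields.}

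\section{Introduction}

Does the independence of functions pass to their values when the functional equation is no longer linear? For transcendence, Mahler raised this question in 1969 \cite{M69}, for equations $P(z,f(z),f(z^d))=0$. The known answers require the degree of the equation to be small compared with $d$. We show that over function fields such a restriction can be removed for a natural class of systems, and that it cannot be removed in general.

Let $K=\F_q(T)$, of characteristic $p$, let $\K$ be a finite extension of $K$, and let $d\ge2$. We write $\K\{z\}$ for the ring of power series with positive radius of convergence, and $\alpha_k=\alpha^{d^k}$. A \emph{linear $d$-Mahler system} has the form
\begin{equation}\label{lin}
f(z^d)=M(z)f(z),\qquad f=(f_1,\dots,f_n)^{\mathrm t},\quad M\in GL_n(\K(z)).
\end{equation}
A \emph{monomial $d$-Mahler system}, in nonzero unknowns $g=(g_1,\dots,g_t)$, has the form
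\begin{equation}\label{mon}
\prod_{j=1}^t g_j(z^d)^{b_{ij}}=r_i(z)\prod_{j=1}^t g_j(z)^{a_{ij}}\qquad(1\le i\le t),
\end{equation}
where $r_i\in\K(z)^*$ and $\mathsf A=(a_{ij})$, $\mathsf B=(b_{ij})$ are integer matrices.

\begin{de}
The system \eqref{mon} is separable if $p\nmid\det\mathsf A\det\mathsf B$. A point $\alpha$ is regular for \eqref{lin} if no $\alpha_k$ ($k\ge 0$) is a pole of $M$ or $M^{-1}$. It is regular for \eqref{mon} if no $\alpha_k$ is a zero or a pole of an $r_i$.
\end{de}

Our main theorem puts no bound on the integers $a_{ij}$ and $b_{ij}$.

\begin{thm}\label{main}
Let $f\in\K\{z\}^n$ satisfy \eqref{lin}, and let $g\in\K\{z\}^t$ satisfy a separable system \eqref{mon}. Let $\alpha\in\Kb$, $0<|\alpha|<1$, be a point where these series converge and which is regular for both systems. Assume that $d$ is a power of $p$, or that $n=0$. Then
\begin{equation}\label{eq}
\trdeg_{\K}\{f(\alpha),g(\alpha)\}=\trdeg_{\K(z)}\{f(z),g(z)\}.
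\end{equation}
\end{thm}

For $t=0$ and any $d$, the equality is Fernandes' theorem \cite{F}, the analogue of Ku.~Nishioka's theorem \cite{N90}. It is the only transcendence result used in our proof. Algebraic independence for nonlinear systems over number fields was studied by T\"opfer \cite{To} and Greuel \cite{G}, under inequalities between the degrees and $d$; see also the survey \cite{NTT}. Such inequalities arise because $k$ iterations of an equation of degree $m$ produce degrees and heights of order $m^k$, while $\log|\alpha_k|$ only has order $d^k$. We avoid the iteration by differentiating the \emph{numbers} $g_i(\alpha)$. Their logarithmic hyperderivatives are values of linear Mahler functions.

The products
\[
\Pi_n(z)=\prod_{k\ge0}\bigl(1-Tz^{q^k}\bigr)^{1/n^k},\qquad p\nmid n,
\]
illustrate the theorem. They satisfy $\Pi_n(z^q)=(1-Tz)^{-n}\Pi_n(z)^n$. Fernandes \cite{F} proved that their values are transcendental when $n<q$.

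\begin{cor}\label{cor}
Let $\alpha\in\Kb$, $0<|\alpha|<1/q$. Let $f$ be a solution of a linear $q$-Mahler system, convergent and regular at $\alpha$. The numbers $\Pi_n(\alpha)$, for all $n\ge2$ prime to $p$, are algebraically independent over $\K(f(\alpha))$.
\end{cor}

By the work of Denis \cite{D00,D06}, for $\alpha=T^{-q}$ they are thus independent over the field generated by the Carlitz period and the zeta values $\zeta_C(1),\dots,\zeta_C(p-1)$.

We next turn to arbitrary equations
\begin{equation}\label{rat}
f(z^d)=\frac{A(z,f(z))}{B(z,f(z))},\qquad A,B\in\K[z,X],\quad m=\max(\deg_XA,\deg_XB).
\end{equation}
Here $\alpha$ is called regular if the resultant of $A$ and $B$ in $X$ vanishes at no $\alpha_k$. Over number fields, a transcendental solution has transcendental values at regular algebraic points when $m<d$ (Mahler \cite{M29}), and even when $m<d^2$ (Nishioka \cite{N82}, \cite[\S1.5]{N96}). In characteristic $p$, the case $m<d$ is proved in \cite{F}; see also Becker \cite{Be}. The range $d\le m<d^2$ behaves differently there.

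\begin{thm}\label{thr}
\begin{enumerate}
\item Let $f\in\K\{z\}$ be a transcendental solution of \eqref{rat}, with $m<d^2$. Assume that $d$ is not a power of $p$, or that $A/B\notin\K(z,X^d)$. Then $f(\alpha)$ is transcendental at every regular $\alpha\in\Kb$, $0<|\alpha|<1$, where $f$ converges.
\item Let $d$ be a power of $p$, let $m$ be any positive multiple of $d$, and put $\theta=1/T$. The equation
\begin{equation}\label{cex}
f(z^d)=1+z^d(z^d-\theta)f(z)^m
\end{equation}
has a transcendental solution in $K[[z]]$ converging for $|z|<1$. The point $\theta$ is regular, and $f(\theta)=1$.
\end{enumerate}
\end{thm}

So Mahler's question has a negative answer in characteristic $p$, and the condition $m<d$ of \cite{F} cannot be weakened to $m\le d$. For algebraic independence, the answer is negative over number fields too (Theorem \ref{landen}).

\begin{rem}
We do not treat general equations \eqref{rat} with $m\ge d^2$. For separable equations that problem remains open in every characteristic.
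\end{rem}

Section \ref{ctx} fixes notation. Section \ref{tools} draws two consequences from Fernandes' theorem, and Section \ref{proof} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{mahler} contains the proof of Theorem \ref{thr} and the counterexample over number fields.

\section{Context}\label{ctx}

\subsection{Function fields}

Let $C$ be the completed algebraic closure of $\F_q((1/T))$, with $|T|=q$. We take $\K\subset\Kb\subset C$. The completion of $\K$ is $\F((x))$, with $\F$ finite and $x\in\K$. Adjoining $\F$ does not change the completion, so we always assume $\F\subset\K$. We write $\Z_{(p)}=\mathbb Q\cap\Z_p$. The groups $1+z\Kb[[z]]$ and $1+x\F[[x]]$ are $\Z_p$-modules.

If $L\subset C$ is algebraically closed, the \emph{locus} over $L$ of a point of $C^N$ is the smallest variety defined over $L$ that contains it. It is irreducible, and its dimension is the transcendence degree of the point over $L$.

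\subsection{Hyperderivatives}

Define a ring homomorphism and a group homomorphism by
\[
\T:\F((x))\to\F((x))[[h]],\quad \beta(x)\mapsto\beta(x+h),\qquad\qquad \lambda(\beta)=\T\beta/\beta\quad(\beta\ne0).
\]
The coefficient of $h^i$ in $\T\beta$ has absolute value at most $|x|^{-i}|\beta|$. We have $\T\beta=\beta$ only for $\beta\in\F$. As $\K/\F(x)$ is separable, Hensel's lemma gives $\T\K\subset\K[[h]]$. We extend $\T$ and $\lambda$ to $\K((z))$ by letting $\T$ act on coefficients.

The letter $J$ always denotes a power of $p$. Let $\Lambda_J$ be the commutative algebraic group whose points in a ring $R$ are the elements of $R[h]/(h^J)$ with constant term $1$. As a variety it is $\mathbb A^{J-1}$, and as a group it is killed by $J$. Write $\lambda_J$ for $\lambda$ modulo $h^J$. For $u\in\Z_p$ and a $1$-unit $\beta$, the element $\lambda_J(\beta^u)=\lambda_J(\beta)^u$ depends only on $u$ modulo $J$. We shall use the identity
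\begin{equation}\label{basic}
\lambda(1-\beta)=1+(\lambda(\beta)-1)\,\varphi(\beta),\qquad \varphi(X)=\frac{X}{X-1}.
\end{equation}
Logarithmic differentiation of infinite products goes back to Allouche \cite{Al}, and its combination with Mahler's method to Denis \cite{D00}. The next lemma is Kolchin's classical argument; compare \cite{AMP}.

\begin{lem}\label{kol}
Let $E$ be a subfield of $\F((x))$ or of $\K((z))$ such that $\T E\subset E[[h]]$. Let $\xi_1,\dots,\xi_t$ be nonzero elements of the larger field, with $\lambda(\xi_i)\in E[[h]]$. If they are algebraically dependent over $E$, then $\lambda(a\xi^\nu)=1$ for some $a\in E^*$ and some $\nu\in\Z^t\setminus\{0\}$.
\end{lem}

\begin{proof}
Take a shortest relation $1+\sum_{\nu\neq0}a_\nu\xi^\nu=0$ with $a_\nu\in E^*$. Applying $\T$ and subtracting gives $\sum_{\nu\ne0}(\lambda(a_\nu\xi^\nu)-1)a_\nu\xi^\nu=0$. The coefficient of each power of $h$ is a shorter relation over $E$, hence is trivial.
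\end{proof}

\begin{lem}\label{growth}
Let $\epsilon\in hC[[h]]$ and $u\in\Z_p$ be nonzero. The dimension of the smallest closed subgroup of $\Lambda_J$ containing all $(1+s\epsilon)^u$, $s\in C$, tends to infinity with $J$.
\end{lem}

\begin{proof}
Since polynomials split over $C$, this subgroup contains $(1+s_1\epsilon+\dots+s_N\epsilon^N)^u$ for all $s_i\in C$. These elements are pairwise distinct once $J>Np^{v_p(u)}\operatorname{ord}_h\epsilon$.
\end{proof}

\section{Fernandes' theorem and two consequences}\label{tools}

\begin{thm}[Fernandes \cite{F}]\label{fer}
Let $d\ge2$, and let $f\in\K\{z\}^n$ satisfy \eqref{lin}. If $\alpha\in\Kb$, $0<|\alpha|<1$, is regular, then $\trdeg_\K\{f(\alpha)\}=\trdeg_{\K(z)}\{f(z)\}$.
\end{thm}

\subsection{The locus of a periodic product}

Call a pair of finite sets $S\subset\K\setminus\F$ and $S_0\subset\F^*$ \emph{reduced} if the polynomials $1-cz^{d^k}$, for $(c,k)\in S\times\N$, are pairwise coprime. Their roots are not roots of unity. So they are also coprime to the polynomials $1-cz^{d^k}$ with $c\in S_0$.

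\begin{lem}\label{locus}
Let $(S,S_0)$ be reduced. For $c\in S\cup S_0$ and $k\ge0$, let $\gamma_{c,k}:\mathbb A^1\to\Lambda_J^t$ be a morphism over $\K$ with $\gamma_{c,k}(0)=1$, depending periodically on $k$. Put
\[
y(z)=\prod_{k\ge0}\ \prod_{c\in S\cup S_0}\gamma_{c,k}\bigl(\varphi(cz^{d^k})\bigr)\in\Lambda_J^t(\K\{z\}).
\]
There is a connected closed subgroup $H\subset\Lambda_J^t$, defined over $\Kb$, such that:
\begin{enumerate}
\item $\dim H=\trdeg_{\K(z)}\{y(z)\}$;
\item $H$ contains the image of $\gamma_{c,k}$ for all $c\in S$ and $k\ge0$;
\item if $\beta\in\Kb$, $0<|\beta|<1$, and $|c\beta|<1$ for all $c\in S$, then the locus of $y(\beta)$ over $\Kb$ is $y(\beta)H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a period, $D=d^N$, and let $\sigma$ be the substitution $z\mapsto z^D$ on $\Omega=\Kb((z))$. Its fixed field is $\Kb$. We have $y=b\cdot\sigma y$, where $b\in\Lambda_J^t(\K(z))$ is the product of the factors with $k<N$.

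1. We use the torsor argument of difference Galois theory \cite{PS}. Let $I$ be the ideal of $y$ over $\Kb(z)$. Let $I'$ be the $\Omega$-span of the polynomials $\eta\mapsto P(y\eta)$ on $\Lambda_J^t$, for $P\in I$. It is stable under $\sigma$, because $(\sigma P)(b^{-1}\,\cdot\,)\in I$. By uniqueness, the reduced echelon basis of its part of degree at most any given bound is fixed by $\sigma$. Thus $I'$ is spanned by polynomials over $\Kb$. They define a closed set $Z$, and the zero set of $I$ over $\overline\Omega$ is $yZ$.

If $\eta\in Z(\Kb)$ and $P\in I$, then $P(\,\cdot\,\eta)\in I$. So $Z$ is stable under products. It contains $1$ and its elements have finite order, so it is a group. Its identity component $H$ satisfies 1.

2. Let $\pi$ be the projection onto the affine group $\Lambda_J^t/Z$. It is constant on $yZ$, so $\pi(y)$ is fixed by all automorphisms of $\overline\Omega$ over $\Kb(z)$. Its coordinates are therefore purely inseparable over $\Kb(z)$. As they lie in $\Kb((z))$, they are rational. Write $\varrho(z)=\pi(y(z))$, and let $\mathcal P$ be its finite set of poles. For every $i\ge1$,
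\[
\varrho(z)\,\varrho(z^{D^i})^{-1}=\prod_{k<Ni}\prod_c\pi\gamma_{c,k}\bigl(\varphi(cz^{d^k})\bigr).
\]
Fix $c\in S$ and $k$. Choose $l\equiv k \pmod N$ so that a root $\rho$ of $1-cz^{d^l}$ lies outside $\mathcal P$. Then choose $i>l$ with $\rho^{D^i}\notin\mathcal P$, which is possible as $\rho$ is not a root of unity. The left side is regular at $\rho$, and so is every factor on the right with index other than $(c,l)$. Hence the remaining factor is regular at $\rho$, although $\varphi(cz^{d^l})$ has a pole there. The polynomial map $\pi\gamma_{c,l}$ is thus constant, equal to $1$. The image of $\gamma_{c,k}=\gamma_{c,l}$ is connected and contains $1$, so it lies in $H$.

3. The relation $y=b\cdot\sigma y$ is a unipotent linear $D$-Mahler system for $1$ and the coordinates of $y$. It is regular at $\beta$. By Theorem \ref{fer}, the locus of $y(\beta)$ has dimension $\dim H$. Since $\pi(y(\beta))=\varrho(\beta)$ is algebraic, this locus lies in $y(\beta)Z$. Being irreducible, it equals $y(\beta)H$.
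\end{proof}

\subsection{Transfer of linear equations}

A \emph{Mahler vector} is a solution in $\K\{z\}^n$ of a linear $d^N$-Mahler system, for some $N\ge1$. Concatenations and tensor products of Mahler vectors are Mahler vectors. Each one is convergent and regular at $\alpha_k$ for all large $k$. The following lemma is a relative form of a specialization argument familiar from lifting theorems; compare \cite{AF,F2}.

\begin{lem}\label{transfer}
Let $Y,W$ be Mahler vectors and let $\alpha\in\K$, $0<|\alpha|<1$. Let $L$ and $L_k$ be the algebraic closures of $\K(z,Y)$ in $\overline\Omega$ and of $\K(Y(\alpha_k))$ in $C$. Consider a finite system of inhomogeneous linear equations with coefficients in $\K[Y,W]$. If its evaluation at $\alpha_k$ has a solution in $L_k$ for infinitely many $k$, then it has a solution in $L$.
\end{lem}

\begin{proof}
The algebra $L[W]$ is geometrically integral over $L$, say of dimension $\delta$. We spread it out, using generic freeness and the constructibility of geometric integrality and of fibre dimension \cite[6.9.2, 9.7.7, 9.2.6]{EGA}. This gives a nonzero $\Delta\in\K[z,Y]$ and a ring $R\subset L$, finite over $\K[z,Y,1/\Delta]$, such that:
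\begin{itemize}
\item $R[W]$ is a free $R$-module and $R[W]\otimes_RL=L[W]$;
\item all fibres of $R[W]$ over $R$ are geometrically integral of dimension $\delta$.
\end{itemize}
Expand the given equations in a basis of $R[W]$. We obtain a finite system $\Sigma$ with coefficients in $R$. Suppose that $\Sigma$ has no solution in $L$. Then an $L$-linear combination of its equations reads $0=1$. After enlarging $R$ and $\Delta$, this combination has coefficients in $R$. So $\Sigma$ has no solution under any homomorphism from $R$ to a field.

For large $k$ we have $\Delta(\alpha_k)\neq0$. Evaluation at $\alpha_k$ then extends from $\K[z,Y,W,1/\Delta]$ to its integral extension $R[W]$, and it maps $R$ into $L_k$. We get a surjection
\[
R[W]\otimes_RL_k\longrightarrow L_k[W(\alpha_k)].
\]
The source is a domain of dimension $\delta$. So is the target, by Theorem \ref{fer} applied to $Y$ and to $(Y,W)$. The map is therefore an isomorphism. A solution in $L_k$ of the evaluated equations then solves the specialization of $\Sigma$, a contradiction.
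\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A relation between functions, divided by a suitable power of $z-\alpha$, specializes to a nontrivial relation between their values. So only the inequality $\ge$ in \eqref{eq} needs proof.

\subsection{Reduction to infinite products}

Dividing each $g_i$ by its leading monomial, we may assume $g_i(0)=r_i(0)=1$. By \eqref{mon}, $g_j(z)^{\det\mathsf A}$ is a monomial in the $r_i$ and the $g_i(z^d)$. Similarly $g_j(z^d)^{\det\mathsf B}$ is a monomial in the $r_i$ and the $g_i(z)$. Descending induction shows that no $g_i(\alpha_k)$ vanishes. The algebraic closure of $\K(f(\alpha_k),g(\alpha_k))$ is then independent of $k$, so we may replace $\alpha$ by any $\alpha_k$.

Put $U=\mathsf A^{-1}\mathsf B\in GL_t(\Z_{(p)})$. Let $\mathcal E$ be the $\Z_{(p)}$-module of sequences spanned by the entries of $(U^k)_{k\ge0}$. It has finite rank and is stable under the shift. Since $U$ is invertible modulo $J$, \emph{every sequence in $\mathcal E$ is periodic modulo every $J$}. Throughout, periodic means purely periodic.

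Write the module $1+z\Kb[[z]]$ additively for a moment. Then \eqref{mon} gives $g(z)=-\sum_kU^k\mathsf A^{-1}r(z^{d^k})$. Factoring the $r_i$ and enlarging $\K$, we see that each $g_i$ has the form
\[
G_u(z)=\prod_{c\in S\cup S_0}\ \prod_{k\ge0}\bigl(1-cz^{d^k}\bigr)^{u(c,k)},\qquad u(c,\cdot)\in\mathcal E,
\]
where the elements of $S_0$ are roots of unity and those of $S$ are nonzero and not roots of unity.

Call \emph{elementary} a finite product of factors $(1-cz)^e$ with $e\in\Z_{(p)}$. Such a series is algebraic, and it takes nonzero algebraic values at small algebraic points. We may therefore modify the $g_i$ by elementary factors. We do so in two ways.

First, there is a function $\ell:\Kb^*\setminus\overline{\F}_p\to\Z$ with $\ell(c^d)=\ell(c)-1$, because $c\mapsto c^d$ has no cycle on this set. Let $c'$ run over the $d$-th roots of $c$, with multiplicity. The identity
\[
\prod_{k\ge0}(1-cz^{d^k})^{u(k)}=(1-cz)^{u(0)}\prod_{c'}\prod_{k\ge0}(1-c'z^{d^k})^{u(k+1)}
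\]
replaces $c$ by elements at which $\ell$ is larger by one. So we can make $\ell$ constant on $S$. A common root of $1-cz^{d^k}$ and $1-c'z^{d^{k+j}}$ would force $c'=c^{d^j}$. Hence $(S,S_0)$ is now reduced.

Second, suppose that $d$ is a power of $p$ and $c\in S_0$. Then $1-cz^{d^k}=(1-c^{1/d^k}z)^{d^k}$, and $c^{1/d^k}$ has some period $N$ in $k$. The $p$-adic sum $\sum_{k\equiv i\ (N)}d^ku(c,k)$ is a combination of entries of $(dU)^i(1-(dU)^N)^{-1}$, so it lies in $\Z_{(p)}$. The contribution of $c$ is thus elementary, and we may take $S_0=\emptyset$.

From now on $g_i=G_{u_i}$, the pair $(S,S_0)$ is reduced, $\K$ contains $\alpha$ and $S\cup S_0$, and $|c\alpha|<1$ for all $c\in S$. The map $\T$ is attached to this final field $\K$. Put $\xi_i=g_i(\alpha)$. For $\nu\in\Z^t$ put $u_\nu=\sum\nu_iu_i$, so that $\xi^\nu=G_{u_\nu}(\alpha)$.

\subsection{The case $n=0$}

We keep only a subfamily of the $g_i$ forming a transcendence basis, and show that its values are independent. Suppose not, and take a relation with the fewest terms,
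\begin{equation}\label{rel}
\sum_{\nu\in\mathcal N}a_\nu\xi^\nu=0,\qquad a_\nu\in\K^*.
\end{equation}
We shall deform it along a large group of jets, in the spirit of Buium \cite{Bu}.

\medskip\noindent\emph{1. The locus of the jets.}
Put $\epsilon_{c,k}=\lambda(c)\lambda(\alpha)^{d^k}-1$ and
\[
\gamma_{c,k}(s)=\bigl((1+s\epsilon_{c,k})^{u_i(c,k)}\bigr)_{1\le i\le t}\in\Lambda_J^t.
\]
By \eqref{basic} and continuity, $\lambda_J(\xi)=\prod_{c,k}\gamma_{c,k}(\varphi(c\alpha_k))$. For $k\ge J$, the map $\gamma_{c,k}$ is periodic in $k$. The factors with $k<J$ are algebraic, and we apply Lemma \ref{locus} to the others, at $\beta=\alpha_J$. The locus of $\lambda_J(\xi)$ over $\Kb$ is therefore a coset $\lambda_J(\xi)H_J$. The group $H_J$ is connected and contains the curves $\gamma_{c,k}$ for $c\in S$ and $k\ge J$.

A projection maps the locus of a point densely into the locus of its image. Also, homomorphisms of algebraic groups have closed image. So the truncation maps $H_{J'}\to H_J$, for $J'\ge J$, are onto.

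\medskip\noindent\emph{2. Fixing the point $\xi$.}
Let $F_J$ be the algebraic closure of $\K(\lambda_J(\xi))$ in $C$. Choose $J_0$ so that $\trdeg_{F_J}\{\xi\}$ is constant for $J\ge J_0$. Let $L$ be the algebraic closure of $F_{J_0}(\xi)$. For $J\ge J_0$,
\[
\trdeg_L\{\lambda_J(\xi)\}=\trdeg_{F_{J_0}}\{\lambda_J(\xi)\}=\dim H_J-\dim H_{J_0}.
\]
The locus of $\lambda_J(\xi)$ over $L$ lies in a coset of $\ker(H_J\to H_{J_0})$. By dimension it equals $\lambda_J(\xi)H'_J$, where $H'_J$ is the identity component of this kernel. As before, the truncation maps between the $H'_J$ are onto. So $H'=\varprojlim H'_J(C)\subset(1+hC[[h]])^t$ maps onto each $H'_J(C)$.

\medskip\noindent\emph{3. Deforming the relation.}
Applying $\T$ to \eqref{rel}, we see that $X=\lambda_J(\xi)$ satisfies
\[
\sum_\nu\T(a_\nu)\,\xi^\nu X^\nu\equiv0\pmod{h^J}.
\]
These equations have coefficients in $L$, so they hold on all of $\lambda_J(\xi)H'_J$. Hence
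\[
\sum_\nu\T(a_\nu\xi^\nu)\,\eta^\nu=0\qquad\text{for all }\eta\in H'.
\]
Distinct characters $H'\to C((h))^*$ are linearly independent, and no proper nonempty subsum of \eqref{rel} vanishes. So all $\nu\in\mathcal N$ define the same character of $H'$.

Let $e$ be a difference of two elements of $\mathcal N$. The map $\eta\mapsto\eta^e$ kills $H'_J$. So the image of $H_J$ under this map has dimension at most $\dim H_{J_0}$, for all $J\ge J_0$.

Suppose $u_e(c,k)\ne0$ for some $c\in S$ and some $k$. Put $\epsilon=\lambda(c)-1$ if $p\mid d$, and $\epsilon=\epsilon_{c,k}$ otherwise. Then $\epsilon\ne0$, because neither $c$ nor $c\alpha_k$ lies in $\F$. For each $J$ there is $l\ge J$ with $u_e(c,l)\equiv u_e(c,k)\pmod J$ and $\epsilon_{c,l}\equiv\epsilon\pmod{h^J}$. The image of $H_J$ then contains all $(1+s\epsilon)^{u_e(c,k)}$, contrary to Lemma \ref{growth}. So $u_e$ vanishes on $S\times\N$, and $g^e\in\F[[z]]$.

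\medskip\noindent\emph{4. Conclusion.}
Let $e_1,\dots,e_s$ be a basis of the group generated by these differences. By \eqref{rel}, the numbers $g^{e_i}(\alpha)$ are algebraically dependent over $\K$, hence over $\F(\alpha)$. Evaluation at $\alpha$ is a field embedding $\F((z))\to C$. So the series $g^{e_i}$ are algebraically dependent over $\F(z)$. This contradicts the independence of the $g_i$. \qed

\subsection{The case where $d$ is a power of $p$}

Now $S_0=\emptyset$. If $d^k\ge J$, then $\T\alpha_k\equiv\alpha_k\pmod{h^J}$. So every $F\in\K\{z\}$ converging at $\alpha_k$ satisfies
\begin{equation}\label{comm}
\T\bigl(F(\alpha_k)\bigr)\equiv(\T F)(\alpha_k)\pmod{h^J}.
\end{equation}
If $Y$ is a Mahler vector with matrix $M$, the coefficients of $\T Y$ modulo $h^J$ form a Mahler vector, with matrix induced by $\T M$. By \eqref{basic},
\begin{equation}\label{lamG}
\lambda_J(G_u)=\prod_{c,k}\Bigl(1+(\lambda(c)-1)\varphi(cz^{d^k})\Bigr)^{u(c,k)}.
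\end{equation}
This is a product as in Lemma \ref{locus}, so its coefficients also form a Mahler vector.

Consider the numbers $\mathbf a\cdot Y(\alpha_k)$, where $k\ge0$, $Y$ is a Mahler vector convergent and regular at $\alpha_k$, and $\mathbf a$ has entries in $\K$. Replacing $Y$ by $Y(z^{d^k})$, we may always take $k=0$. These numbers thus form a $\K$-algebra. Let $\M\subset\F((x))$ be its field of fractions. It contains the $f_i(\alpha)$.

If $Y$ is $d^N$-Mahler and $N\mid k$, iterating its system gives $\mathbf a\cdot Y(\alpha)=\mathbf a_k\cdot Y(\alpha_k)$ with $\mathbf a_k$ over $\K$. Taking $k$ large in \eqref{comm}, we get $\T\M\subset\M[[h]]$.

Let $u^{[k]}(c,l)=u(c,k+l)$. Then
\begin{equation}\label{shift}
G_u(\alpha)=\beta_k\,G_{u^{[k]}}(\alpha_k),\qquad\lambda(\beta_k)\in\K[[h]],
\end{equation}
where $\beta_k$ is the product of the factors of index $l<k$. By \eqref{comm} and \eqref{lamG}, it follows that $\lambda(G_u(\alpha))\in\M[[h]]$.

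\begin{prop}\label{per}
If $G_u(\alpha)\in\M$, then $u(c,k)$ is periodic in $k$.
\end{prop}

\begin{proof}
Write $G_u(\alpha)=\mathbf a\cdot Y(\alpha)/\mathbf a'\cdot Y(\alpha)$, with $Y$ a $d^N$-Mahler vector regular at $\alpha$. Let $L$ and $L_k$ be as in Lemma \ref{transfer}. For each multiple $i\ge0$ of $N$, put $y_i=\lambda(G_{u^{[i]}})$.

\medskip\noindent\emph{1. Each $y_i$ is a quotient of two linear forms in $\T Y$.}
Fix $i$ and $J$. Infinitely many multiples $k$ of $N$ satisfy $d^k\ge J$ and $u^{[k]}\equiv u^{[i]}\pmod J$. For such $k$, apply $\lambda$ to
\[
\beta_k\,G_{u^{[k]}}(\alpha_k)\;\mathbf a'_k\cdot Y(\alpha_k)=\mathbf a_k\cdot Y(\alpha_k).
\]
By \eqref{comm}, the vectors
\[
\mu=\frac{\T\mathbf a_k}{\mathbf a_k\cdot Y(\alpha_k)},\qquad
\mu'=\frac{\lambda(\beta_k)\,\T\mathbf a'_k}{\mathbf a'_k\cdot Y(\alpha_k)},
\]
whose entries lie in $L_k[[h]]$, solve the evaluation at $\alpha_k$ of the system
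\begin{equation}\label{sys}
y_i\,(\mu'\cdot\T Y)\equiv\mu\cdot\T Y\pmod{h^J},\qquad \mu'|_{h=0}\cdot Y=1.
\end{equation}
This system is linear in the coefficients of $\mu$ and $\mu'$. By Lemma \ref{transfer} it has a solution with entries in $L[h]/(h^J)$. As $J$ varies, its solution sets form an inverse system of nonempty finite-dimensional affine spaces over $L$. The limit is nonempty, since the images in each space stabilize. Hence, in $\overline\Omega((h))$, the series $y_i$ is a quotient of two nonzero elements of the $L((h))$-vector space $E$ spanned by the entries of $\T Y$. The space $E$ does not depend on $i$.

\medskip\noindent\emph{2. Two of the $y_i$ have the same divisor.}
Let $X$ be a normal projective model of the field $L((h))(\T Y)$ over $L((h))$, with a fixed projective embedding. Choose an effective divisor $D$ bounding the poles of all elements of $E$. Then $\operatorname{div}y_i$ is a difference of two effective divisors of degree $\deg D$. So its multiplicities are bounded independently of $i$.

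The map $u\mapsto\lambda(G_u)$ is a homomorphism, and $\mathcal E^S$ has finite rank. So a nonzero power of each $y_i$ is a monomial in a fixed finite set of the $y_j$. The divisors $\operatorname{div}y_i$ thus have support in a fixed finite set, and only finitely many of them occur. For some $i\ne i'$, the quotient $y_i/y_{i'}$ has divisor zero and is therefore algebraic over $L((h))$. This conclusion is immediate if $\dim X=0$.

\medskip\noindent\emph{3. Conclusion.}
The group $\operatorname{Aut}(\overline\Omega/L)$ acts on coefficients and fixes $L((h))$. So every coefficient of $y_i/y_{i'}$ has finite orbit, and hence lies in $L$. Put $w=u^{[i]}-u^{[i']}$. We have shown that $\trdeg_{\K(z)}\{\lambda_J(G_w)\}$ is bounded in $J$. If $w\ne0$, then \eqref{lamG}, parts 1 and 2 of Lemma \ref{locus}, and Lemma \ref{growth} show that it is unbounded. So $w=0$ and $u$ is eventually periodic. Being periodic modulo every $J$, it is periodic.
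\end{proof}

The $\nu$ for which $u_\nu$ is periodic form a saturated subgroup of $\Z^t$. After a monomial change of variables, we may suppose that it is $\Z^s\times\{0\}$. Replacing $g_1,\dots,g_s$ by powers, we may also suppose that $u_1,\dots,u_s$ take integer values. Each of $g_1,\dots,g_s$ then satisfies a linear equation $G(z)=r(z)G(z^{d^N})$ which is regular at $\alpha$.

Theorem \ref{fer} applies to $(f,g_1,\dots,g_s)$, whose values lie in $\M$. By Lemma \ref{kol} and Proposition \ref{per}, the numbers $\xi_{s+1},\dots,\xi_t$ are algebraically independent over $\M$. Therefore
\[
\trdeg_\K\{f(\alpha),\xi\}=\trdeg_{\K(z)}\{f,g_1,\dots,g_s\}+t-s\ \ge\ \trdeg_{\K(z)}\{f,g\}.
\]
This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $S=\{T\}$ and finitely many exponent sequences $(n^{-k})_k$. An integer combination of them tends to $0$ in $\mathbb R$. If it is periodic, it is zero, so the combination is trivial. Lemma \ref{kol} and Proposition \ref{per} give independence over $\M$.
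\end{proof}

\begin{rem}
Separability cannot be dropped from Theorem \ref{main}. Put $d=p$, $x=\theta=1/T$ and
\[
g_1=\prod_{k\ge0}(1-\theta z^{p^k})^{p^k},\qquad g_2=\prod_{k\ge0}(1-\theta^{p^k}z)^{p^k}.
\]
Then $g_1(z^p)^p=(1-\theta z)^{-1}g_1(z)$ and $g_2(z^p)=(1-\theta z^p)g_2(z)^{p^2}$. The point $\theta$ is regular, and $g_1(\theta)=g_2(\theta)$.

The two functions are nevertheless independent. Indeed $\lambda(g_i)\in K(z)[[h]]$, so a dependence would give $\lambda(g^\nu)=\lambda(a)^{-1}$ with $a\in K(z)^*$ and $\nu\ne0$, by Lemma \ref{kol}. The coefficients of the right side have poles in a fixed finite set. For each $k\ge1$, some coefficient of the left side has a pole at $\theta^{-1/p^k}$ if $\nu_1\ne0$, and at $\theta^{-p^k}$ if $\nu_2\ne0$.
\end{rem}

\section{The range of validity of Mahler's theorem}\label{mahler}

\subsection{Equations of degree $m<d^2$}

The Diophantine argument for part 1 of Theorem \ref{thr} is Nishioka's \cite{N82}. It needs a bound on the Taylor coefficients. In characteristic $p$, the point is to decide when inseparability destroys that bound.

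For a divisor $E$ of $\K$, let $\mathcal L(E)$ be its Riemann--Roch space.

\begin{lem}\label{eis}
Let $f\in\K[[z]]$ be a transcendental solution of \eqref{rat}, of any degree. Assume that $d$ is not a power of $p$, or that $A/B\notin\K(z,X^d)$. There is an effective divisor $E$ such that the coefficient of $z^n$ in $f$ lies in $\mathcal L((n+1)E)$ for all $n$.
\end{lem}

\begin{proof}
Write $A/B=R(z,X^Q)$, where $Q\ge1$ is a power of $p$ and $\partial_XR\ne0$. By hypothesis, either $Q<d$, or $Q>d$ and $d$ has a prime factor $\ell\neq p$. Let $\delta\in\Z$ be the order of $(\partial_XR)(z,f^Q)$, which is nonzero since $f$ is transcendental.

Write $f=f_0+z^NF$, where $f_0$ is the truncation in degree $N$ and $F=\sum_{n\ge1}F_nz^n$. For $N$ large, expanding $R$ at $f_0^Q$ gives
\begin{equation}\label{exp}
z^{Nd}F(z^d)=R_0(z)+a\,z^{NQ+\delta}F^Q\bigl(1+V(z,F^Q)\bigr).
\end{equation}
Here $R_0\in\K(z)$, $a\in\K^*$, and $V=zV_1/(1+zV_2)$ with $V_1,V_2\in\K[z,X]$.

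Fix a place $w$. For $0<r\le1$, put $\|\sum a_{ij}z^iX^j\|_r=\sup|a_{ij}|_wr^i$. Any fraction of the same shape as $V$ has norm at most $1$ for small $r$, and for $r=1$ at almost all places. It suffices to find $r=r_w$, equal to $1$ for almost all $w$, with $|F_n|_w\le r^{-n}$ for all $n$. We argue by induction on $n$. So assume $\|F_{<n}\|_r\le1$, where $F_{<n}=\sum_{i<n}F_iz^i$.

\medskip\noindent\emph{Case $Q<d$.} Take $N$ so large that $s=N(d-Q)-\delta\ge1$. Then
\[
F^Q=R_1(z)+a^{-1}z^sF(z^d)-F^QV(z,F^Q),
\]
with $R_1\in\K(z)$ vanishing at $0$. Choose $r$ so that $R_1$, $a^{-1}z^s$ and $V$ have norm at most $1$. The coefficient of $z^{nQ}$ on the right involves only $F_{<n}$. Hence $|F_n|_w^Q\le r^{-nQ}$.

\medskip\noindent\emph{Case $Q>d$.} Take $N$ so large that $s=N(Q-d)+\delta\ge1$. Then $F(z^d)=W(z,F^Q)$, where $W=R_1(z)+az^sX(1+V)$ and $R_1\in\K(z)$ vanishes at $0$. Choose $r_0\le1$ with $\|W\|_{r_0}\le 1$ and $\|V\|_{r_0}\le1$. Put $r=r_0^{s+1}\min(1,|a|_w)$.

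Define $W_0(Z)=Z$ and $W_{j+1}(Z)=W(z^{d^j},W_j(Z)^Q)$, so that $W_j(F)=F(z^{d^j})$. Induction on $j$ gives
\[
W_j(Z)-W_j(Z')=a_jz^{s_j}(Z-Z')^{Q^j}\bigl(1+O(z)\bigr),\qquad
a_j=a^{\frac{Q^j-1}{Q-1}},\quad s_j=s\,\frac{Q^j-d^j}{Q-d}.
\]
If $\|Z\|_r\le1$ and $\|Z'\|_r\le1$, the last factor has norm at most $1$. Moreover $\|W_j(0)\|_{r_0}\le1$.

Put $e_j=s_j+nQ^j$. Then $(Q-d)e_j=Q^j(s+n(Q-d))-sd^j$, so $\ell^j\nmid e_j$ for large $j$. For such $j$, the series $F(z^{d^j})$ has no term in $z^{e_j}$. The coefficient of $z^{e_j}$ in $W_j(F_{<n})$ is therefore $-a_jF_n^{Q^j}$. Comparing $W_j(F_{<n})$ with $W_j(0)$, we obtain
\[
|F_n|_w^{Q^j}\le\max\bigl(|a_j|_w^{-1}r_0^{-e_j},\ r^{-nQ^j}\bigr)=r^{-nQ^j},
\]
because $e_j\le(s+1)nQ^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}, part 1]
Suppose that $\alpha$ and $f(\alpha)$ lie in $\K$. By regularity $B(\alpha_k,f(\alpha_k))\ne0$, so all $f(\alpha_k)$ lie in $\K$. Their logarithmic heights satisfy
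\[
\mathrm{ht}(f(\alpha_{k+1}))\le m\,\mathrm{ht}(f(\alpha_k))+O(d^k).
\]
Hence $\mathrm{ht}(f(\alpha_k))=O(d^{\kappa k})$ for some $\kappa<2$.

Take $E\ne0$ as in Lemma \ref{eis}. Fix $N_2\ge1$, let $N_1$ be large, and put $N=N_1N_2$. The constants $c_i$ below depend on neither $N_1$ nor $N_2$. Consider polynomials $P(z,X)$ of bidegree at most $(N_1,N_2)$ with coefficients in $\mathcal L(NE)$. By Riemann--Roch, they form a space of dimension at least $(1-o(1))N^2\deg E$ over the constant field.

Write $P(z,f(z))=\sum e_nz^n$. Then $e_n\in\mathcal L((N+N_2+n)E)$. So the vanishing of the $e_n$ with $n<N/4$ imposes at most $(\frac12+o(1))N^2\deg E$ conditions. Choose $P\ne0$ satisfying them. As $f$ is transcendental, $P(z,f(z))$ has a finite order $n_0\ge N/4$.

For $n\ge n_0$ we have $e_n\in\mathcal L(9nE)$. Hence $\log|e_n|\le c_1n$, and the product formula gives $\log|e_{n_0}|\ge-c_1n_0$. Take the least $k$ with $-\log|\alpha_k|\ge4c_1n_0$. Then $d^k\le c_2n_0$, and the term of index $n_0$ strictly dominates all others at $\alpha_k$. Thus $\zeta=P(\alpha_k,f(\alpha_k))$ is nonzero and $\log|\zeta|\le-c_1n_0^2$. Liouville's inequality gives
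\[
c_1n_0^2\le c_3\bigl(N+N_1d^k+N_2d^{\kappa k}\bigr)\le c_4\bigl(n_0+n_0^2/N_2+N_2n_0^\kappa\bigr).
\]
This is false if $N_2>2c_4/c_1$ and $N_1\to\infty$.
\end{proof}

\subsection{The counterexample in characteristic $p$}

\begin{proof}[Proof of Theorem \ref{thr}, part 2]
For $F\in\F_p[\theta][[z]]$, let $F^*$ be obtained by raising each coefficient to the power $d$. Then $F^*(z^d)=F(z)^d$. By recursion on the coefficients, the equation
\begin{equation}\label{twist}
f=1+z(z-\theta)\,(f^*)^{m/d}
\end{equation}
has a unique solution $f=1-\theta z+\cdots$ in $\F_p[\theta][[z]]$. Substituting $z^d$ for $z$ gives \eqref{cex}. Both $f$ and $f^*$ converge for $|z|<1$, so \eqref{twist} gives $f(\theta)=1$. The resultant attached to \eqref{cex} can vanish only at $0$ and $\theta^{1/d}$. So $\theta$ is regular.

It remains to prove that $f$ is transcendental. For $F=1+\sum F_nz^n$, put $\omega(F)=\sup_{n\ge1}\deg_\theta(F_n)/n$. Then $\omega(F^*)=d\,\omega(F)$. Also $\omega(F^e)=\omega(F)$ for all $e\ge1$. This is clear for $e=p$, and for $p\nmid e$ it follows from the binomial series, whose coefficients lie in $\F_p$.

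If $f$ were algebraic, Eisenstein's theorem would make $\omega=\omega(f)$ finite. Note that $\omega\ge1$. The coefficient of $z^n$ in $(f-1)/(z(z-\theta))$ has degree at most $\omega(n+1)-1$ in $\theta$. So \eqref{twist} gives $d\omega\le2\omega-1$, which is absurd.
\end{proof}

\begin{rem}
For $m=d$ the solution is
\[
f(z)=\sum_{j\ge0}z^j(z-\theta)(z-\theta^d)\cdots(z-\theta^{d^{j-1}}).
\]
Equation \eqref{twist} is then a Frobenius difference equation of the kind studied by Anderson, Brownawell and Papanikolas \cite{ABP}. For those, the relevant singularities lie on the \emph{backward} orbit of the point, as in Chang's criterion \cite{Ch}. The usual notion of regular point does not detect them.
\end{rem}

\subsection{A counterexample over number fields}

\begin{thm}\label{landen}
There is a pair $f=(f_1,f_2)$ of series in $\mathbb Q(i)[[z]]$, convergent for $|z|<1/4$, such that $X=f(z)$ and $Y=f(z^2)$ satisfy
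\begin{equation}\label{lan}
X_1^2(1+Y_1)^2=4Y_1,\qquad X_2(1+Y_1Y_2^2)=(1+Y_1)Y_2,
\end{equation}
and which has the following properties at $\alpha=1/8$.
\begin{enumerate}
\item The Jacobian determinants of \eqref{lan} in $X$ and in $Y$ are nonzero at every $(f(\alpha_k),f(\alpha_{k+1}))$.
\item The functions $f_1,f_2$ are algebraically independent over $\mathbb C(z)$.
\item The numbers $f_1(\alpha),f_2(\alpha)$ are algebraically dependent over $\mathbb Q$.
\end{enumerate}
\end{thm}

\begin{proof}
We use classical formulas for Jacobi's functions \cite[Ch.~XXI--XXII]{WW}. Let $f_1$ be the modulus attached to the nome $z^2=e^{i\pi\tau}$, with quarter periods $\mathsf K$ and $i\mathsf K'=\tau\mathsf K$. Let $f_2=\operatorname{sn}(2\mathsf Kv/\pi)$, where $v=i\log4$. Explicitly,
\begin{align*}
f_1&=4z\prod_{n\ge1}\Bigl(\frac{1+z^{4n}}{1+z^{4n-2}}\Bigr)^4,\\
f_2&=\frac{15i}8\prod_{n\ge1}\Bigl(\frac{1+z^{4n-2}}{1+z^{4n}}\Bigr)^2
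\frac{(1-16z^{4n})(1-z^{4n}/16)}{(1-16z^{4n-2})(1-z^{4n-2}/16)}.
\end{align*}
The equations \eqref{lan} are the descending Landen transformation.

1. The two determinants are
\[
2X_1(1+Y_1)^2(1+Y_1Y_2^2)\qquad\text{and}\qquad\bigl(2X_1^2(1+Y_1)-4\bigr)(2X_2Y_1Y_2-1-Y_1).
\]
Along the orbit, $X_1,Y_1\in(0,1)$ and $X_2,Y_2\in i\mathbb R_{>0}$. The first determinant is nonzero by the second equation of \eqref{lan}. Both factors of the second determinant are negative.

2. As $z\to1^-$, the quantity $1-f_1(z)$ is positive and tends to $0$ faster than any power of $1-z$. Let $P\in\mathbb C[z,X]$ be nonzero. Expanding $P$ in powers of $1-X$ shows that $P(z,f_1(z))\neq0$ for real $z<1$ near $1$. In particular $f_1$ is transcendental. The function $f_2$ has poles at the points $16^{-1/(4n-2)}$, which tend to $1$. The leading coefficient of an equation for $f_2$ over $\mathbb C[z,f_1]$ would vanish at all of them, which is impossible.

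3. At $z=1/8$ we have $v=\pi\tau/3$, so $f_2(\alpha)=\operatorname{sn}(2i\mathsf K'/3)$. Since $\operatorname{sn}(2i\mathsf K')=0$, the triplication formula shows that $(a,b)=f(\alpha)$ satisfies
\[
3-4(1+a^2)b^2+6a^2b^4-a^4b^8=0.\qedhere
\]
\end{proof}

\section{Perspectives}

Our counterexamples rely on inseparability, or on a correspondence that is not a map. They leave open whether \eqref{eq} holds for all systems $Y(z^d)=\Phi(z,Y(z))$ with $\Phi$ rational and separable. The first open case is a single separable equation \eqref{rat} with $m\ge d^2$. Our method does not reach it, because in general the hyperderivatives of a solution are not governed by linear equations over $\K(z)$.

Two questions are closer to Theorem \ref{main}. The first is to combine linear and monomial systems when $d$ is not a power of $p$. For $p\nmid d$, the congruence \eqref{comm} is then unavailable. The second is to treat monomial systems of large degree over number fields, for instance $\prod_k(1-\alpha^{d^k})^{1/n^k}$ with $n\ge d^2$, where numbers cannot be differentiated.

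\end{document}
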